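\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[vcentermath]{youngtab}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\val}{\mathrm{val}\,}
\newcommand{\mo}{\mathrm{mod}}

\title[Dense orbits in Springer fibers]{On the components of Springer fibers\\ which contain a dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a nilpotent endomorphism of $\C^n$, of arbitrary Jordan form. We determine all the components of its Springer fiber on which the centralizer of $u$ has a dense orbit. Equivalently, we determine all the orbital varieties of $\mathfrak{sl}_n$ which contain a dense Borel orbit. Reading the columns of a standard tableau once in each direction produces a Bruhat interval. The corresponding component has a dense orbit if and only if this interval is toric, which means that the transpositions along a maximal chain form a forest. In general, the number of independent cycles formed by these transpositions is a lower bound for the codimension of the orbits. The same criterion holds for all Mirkovi\'c--Vilonen cycles of type $A$.
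\end{abstract}

\maketitle

\section{Introduction}

Fix a nilpotent endomorphism $u$ of $V=\C^n$. The complete flags of $V$ whose members are all $u$-stable form a projective variety $\B_u$, the Springer fiber over $u$. Its irreducible components $\K^T$ are indexed by the standard tableaux $T$ whose shape is the Jordan type of $u$. The centralizer $Z_u\subset GL(V)$ is connected, so it acts on each component. This article answers the following question: for which $T$ does $Z_u$ have a dense orbit in $\K^T$?

The question has two other forms. It asks which orbital varieties of $\mathfrak{sl}_n$ contain a dense orbit of the Borel subgroup. It also asks along which components the scheme-theoretic fiber of the Springer resolution is generically reduced.

When $u^2=0$ there are finitely many orbits, so every component has a dense one. A.~Melnikov \cite{Me} showed that, for large $n$, most nilpotent orbits contain an orbital variety in which even the parabolic stabilizer has no dense orbit. L.~Fresse \cite{Fr} classified the components having a dense \emph{Jordan orbit}, that is, a dense orbit of flags adapted to Jordan bases. They include the Bala-Carter components. He also proved that transposing their tableaux gives iterated bundles of projective spaces, which tied our question to the study of singularities. L.~Fresse and A.~Melnikov \cite{FM1,FM2} pursued this relation and obtained further criteria for the existence of a dense orbit. To our knowledge, no criterion covering all tableaux has been given. For the neighboring problem of open orbits in Lusztig's nilpotent varieties, E.~Lapid and A.~M\'inguez \cite{LM} settled the case of regular multisegments; see also \cite{LS}.

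We attach to every tableau an explicit Bruhat interval in a symmetric group, and we prove two results.

1) The component $\K^T$ has a dense orbit exactly when this interval is toric. In the language of standard monomial theory, the condition says that the tableau is standard on a Richardson variety in which the diagonal torus has a dense orbit.

2) For every tableau, the codimension of each orbit in $\K^T$ is at least the complexity of the torus action on the Richardson variety of the interval. When there is a dense orbit, the interval also gives the number of indecomposable summands of its flags. The components classified in \cite{Fr} are those for which this number is as large as possible.

The Richardson variety which occurs here is an auxiliary object. It is not the component itself, so our question differs from that of S.~Karp and M.~Precup \cite{KP}, who describe the components equal to Richardson varieties.

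The proofs use two known tools. The first is the description of nilpotent operators by lattices, which goes back to G.~Lusztig \cite{Lu}. The second is the folded galleries of S.~Gaussent and P.~Littelmann \cite{GL}, in the alcove form of \cite{LP,PRS}. What we add is an analysis of the orbits of the Borel subgroup on these galleries.

\section{Background and statement of main results}

The theorems are stated in subsection \ref{results}. The three subsections before it introduce the objects involved.

\subsection{Components of Springer fibers}\label{components}

Let $\lambda=(\lambda_1\geq\lambda_2\geq\ldots)$ be the sizes of the Jordan blocks of $u$, drawn as the rows of a Young diagram. Put $n(\lambda)=\sum_r(r-1)\lambda_r$. For a standard tableau $T$ of shape $\lambda$, let $\B_u^T$ consist of the flags $F=(V_0,\ldots,V_n)\in\B_u$ such that, for each $i$, the Jordan type of $u_{|V_i}$ is the shape occupied by $1,\ldots,i$ in $T$. By \cite[\S II.5]{Sp}, this set is locally closed and irreducible of dimension $n(\lambda)$. Its closure is $\K^T$.

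We write $\mo(T)$ for the least codimension of a $Z_u$-orbit in $\K^T$. It is attained on a dense open subset, and it vanishes exactly when there is a dense orbit. Let $\End(F)$ be the algebra of endomorphisms of $V$ which commute with $u$ and preserve $F$. As $\dim Z_u=n+2n(\lambda)$, we have
\begin{equation}\label{codim}
\dim\K^T-\dim Z_uF=\dim\End(F)-n-n(\lambda).
\end{equation}
A decomposition of $F$ is a splitting of $V$ into $u$-stable subspaces such that every $V_i$ is the sum of its intersections with them. The orbit of $F$ is a Jordan orbit if and only if $F$ has as many indecomposable summands as $u$ has Jordan blocks.

\subsection{Toric Bruhat intervals}\label{toric}

Permutations $x\in\mathbf{S}_N$ are written in one-line notation. We denote the length by $\ell$, the Bruhat order by $\leq$, and its covering relation by $\lessdot$. Consider a maximal chain of an interval $[x,y]$:
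\[x=x^{(0)}\lessdot x^{(1)}\lessdot\ldots\lessdot x^{(l)}=y,\qquad x^{(j)}=x^{(j-1)}(r_j\,s_j).\]
Thus the $j$-th step exchanges the entries in positions $r_j$ and $s_j$. The \emph{graph} of the chain has vertices $1,\ldots,N$ and the $l$ edges $\{r_j,s_j\}$, repeated edges being kept. By \cite[\S4]{TW}, the vertex sets of its connected components depend only on $x$ and $y$. Hence so does its cycle rank
\[\kappa(x,y)=\ell(y)-\ell(x)-N+(\mbox{number of connected components}).\]
This is also the least codimension of an orbit of the diagonal torus in the Richardson variety of $[x,y]$.

As in \cite{LMP}, we call the interval \emph{toric} if $\kappa(x,y)=0$, that is, if the graph is a forest. (This is stronger than asking the variety to be toric for some torus; see \cite{GKS}.) Since chains can be extended, $\kappa$ does not increase when we pass to a subinterval.

\subsection{The interval of a tableau}\label{interval}

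Let $S$ be a semistandard tableau of shape $\lambda$ with entries in $\{1,\ldots,N\}$. Let $\mu_j\geq0$ be the number of entries $j$. The \emph{standardization} of $S$ is the standard tableau obtained by numbering first the entries $1$ from left to right, then the entries $2$, and so on. A standard tableau is its own standardization, but other choices of $S$ allow a smaller $N$.

Let $C_1,\ldots,C_m$ be the columns of $S$, from left to right, viewed as sets, and let $k_c=|C_c|$. We complete $\lambda$ by zeros to $N$ terms. A \emph{block} is a maximal set of indices $r\in\{1,\ldots,N\}$ on which $\lambda_r$ is constant.

Put $x[k]=\{x(1),\ldots,x(k)\}$. A \emph{lift} of a $k$-element set $C$ is a permutation $x$ with $x[k]=C$. Following \cite{LMS}, a \emph{defining chain} of $S$ is a sequence $x_1\leq\ldots\leq x_m$ in which $x_c$ lifts $C_c$.

We use Deodhar's lemma (see \cite[Lemma 11]{LL}): the set of lifts of $C$ above a given permutation has a least element if it is nonempty, and the set of lifts below a given permutation has a greatest element if it is nonempty. Simple procedures which compute these lifts can be found in \cite{KRV}. Define
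\[
\begin{array}{lll}
y_0=\mathrm{id}, & y_c=\mbox{the least lift of $C_c$ above $y_{c-1}$} & (c=1,\ldots,m),\\[1mm]
z_m=y_m, & z_c=\mbox{the greatest lift of $C_c$ below $z_{c+1}$} & (c=m-1,\ldots,1).
\end{array}
\]
The \emph{interval of $S$} is $[v(S),w(S)]$, where $v(S)=z_1$ and $w(S)=z_m$. (The permutation $w(S)$ encodes the right key of $S$.)

\begin{lemma}\label{lemma-chain}
{\rm (a)} The permutations $y_c$ and $z_c$ exist.

{\rm (b)} Every defining chain satisfies $x_m\geq w(S)$.

{\rm (c)} The permutation $w(S)$ is increasing on each block.
\end{lemma}

\begin{proof}
We use two standard facts \cite[Chapter 2]{BB}. Sorting the entries increasingly within prescribed intervals of positions preserves the Bruhat order, and sends each permutation to a smaller or equal one. A $k$-set $C$ has a lift above $x$ if $x[k]\leq C$ term by term.

If $y_{c-1}$ is increasing on $\{1,\ldots,k_c\}$, then so is $y_c$, by sorting and minimality. Hence $y_c[k_{c+1}]$ consists of the top $k_{c+1}$ entries of $C_c$, and $y_{c+1}$ exists because $S$ is semistandard. By descending induction, $z_c$ exists and $z_c\geq y_c$. This proves (a). An ascending induction gives $x_c\geq y_c$, whence (b). Sorting every $y_c$ on the blocks produces another defining chain, so (c) follows from (b).
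\end{proof}

\subsection{The criterion}\label{results}

In the following statements, $T$ is a standard tableau and $S$ is any semistandard tableau whose standardization is $T$. One may always take $S=T$.

\begin{theorem}\label{theorem-1}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The component $\K^T$ contains a dense $Z_u$-orbit.
\item[(b)] The interval $[v(S),w(S)]$ is toric.
\item[(c)] Some defining chain of $S$ lies in a toric interval.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theorem-2}
Write $v=v(S)$ and $w=w(S)$.

{\rm (a)} We have $\mo(T)\geq\kappa(v,w)$.

{\rm (b)} Suppose that $[v,w]$ is toric and that each of $1,\ldots,N$ occurs in $S$. Then the flags in the dense orbit have exactly $N-\ell(w)+\ell(v)$ indecomposable summands.
\end{theorem}

Here are three examples.
\[
\begin{array}{c|c|c|c}
T & S & v(S) & w(S)\\ \hline
&&&\\[-2mm]
\young(1246,35) & \young(1123,23) & 123 & 321\\[5mm]
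\young(136,247,5) & \young(124,235,4) & 21435 & 45213\\[7mm]
\young(125,36,47) & \young(113,24,35) & 13254 & 34512
\end{array}
\]
In the first two lines $\ell(w)-\ell(v)=N$, so the graph has a cycle and there is no dense orbit. These two tableaux are the transposes of the two minimal singular Bala-Carter tableaux of \cite{Fr}. In the third line, the chain
\[13254\lessdot14253\lessdot14523\lessdot24513\lessdot34512\]
has edges $\{2,5\},\{3,4\},\{1,4\},\{1,5\}$, which form a tree. So there is a dense orbit. Its flags are indecomposable, hence it is not a Jordan orbit.

Condition (c) is visibly preserved when a column is deleted or repeated. This gives:

\begin{corollary}
The existence of a dense orbit in $\K^T$ depends only on the set of distinct columns of $S$. It is inherited by every tableau obtained from $S$ by deleting columns.
\end{corollary}

\begin{corollary}
Each of the following holds if and only if $[v(S),w(S)]$ is toric.

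{\rm (a)} The orbital variety attached to $T$ contains a dense Borel orbit.

{\rm (b)} The scheme-theoretic fiber over $u$ of the Springer resolution is generically reduced along $\K^T$.
\end{corollary}

\begin{proof}
Let $B$ be a Borel subgroup of $G=GL(V)$. The component and the orbital variety are the images of one subvariety of $G$ under $g\mapsto gB$ and $g\mapsto g^{-1}ug$. On both sides, orbits correspond to double cosets $Z_ugB$. This gives (a).

The Springer resolution is the moment map of $T^*(G/B)$, so its rank at a point is the dimension of the $G$-orbit of that point. The tangent space at $F$ of the scheme-theoretic fiber therefore has dimension $2n(\lambda)-\dim Z_uF$. For general $F\in\K^T$ this is $\dim\K^T+\mo(T)$, which gives (b).
\end{proof}

\subsection{Outline}

Section \ref{lattices} replaces $\K^T$ by a variety $X_S$ of lattices. Section \ref{galleries} introduces varieties of galleries and bounds the dimension of the orbits in them. In section \ref{sufficiency}, we use a defining chain to build a variety of galleries which dominates $X_S$, and we show that it is a single orbit when the interval is toric. In section \ref{necessity}, we attach to a general lattice a gallery with the same stabilizer, and we deduce both theorems.

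\subsubsection*{Notation}
The tableau $S$ is fixed from now on. The case $N=1$ is trivial, so we assume $N\geq2$. We put $\OO=\C[[t]]$ and $\KK=\C((t))$. For $\nu\in\mathbb{Z}^N$, let $\rho(\nu)=\frac12\sum_{r<s}(\nu_r-\nu_s)$. Finally,
\[d=\rho(\lambda)-\rho(\mu)=\sum_j(j-1)\mu_j-n(\lambda).\]

\section{Translation in terms of lattices}\label{lattices}

A lattice is a free $\OO$-submodule of rank $N$ in $\KK^N$. Let $L_0=\OO^N$, and let $E_j\subset\KK^N$ be the span of the first $j$ standard basis vectors. Let $\mathfrak{h}$ be the algebra of upper triangular matrices over $\OO$, and let $H$ be its group of units. Thus $H$ is the common stabilizer of $L_0$ and of the flag $E_\bullet$. On each variety below, it acts through a finite-dimensional quotient.

For a lattice $L$, define $\mu(L)\in\mathbb{Z}^N$ by requiring that the $j$-th coordinates of the vectors of $L\cap E_j$ form the set $t^{-\mu_j(L)}\OO$. If $L'\subset L$, then
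\begin{equation}\label{length}
\dim\,(L\cap E_j)/(L'\cap E_j)=\sum_{i\leq j}\big(\mu_i(L)-\mu_i(L')\big).
\end{equation}

Suppose that $L\supset L_0$. Then $t$ acts nilpotently on $L/L_0$ and preserves the subspaces $V^j=(L\cap E_j)/(L_0\cap E_j)$. Their Jordan types are nested diagrams. Writing $j$ in the boxes which appear at stage $j$ gives a tableau $S(L)$.

Put $M_c=L\cap t^{-c}L_0$. Column $c$ of the diagram of $V^j$ has length $\dim\,(M_c\cap E_j)/(M_{c-1}\cap E_j)$. Since $M_{c-1}\subset M_c\subset t^{-1}M_{c-1}$, the entries of $\mu(M_c)-\mu(M_{c-1})$ are $0$ or $1$. So by (\ref{length}), the tableau $S(L)$ is semistandard of content $\mu(L)$, and
\begin{equation}\label{columns}
\mu(M_c)-\mu(M_{c-1})\mbox{ is the indicator vector of column $c$ of $S(L)$.}
\end{equation}
Let $X_S=\{L\supset L_0:S(L)=S\}$. This is an $H$-stable locally closed subset of the affine Grassmannian.

\begin{proposition}\label{prop-lattices}
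The variety $X_S$ is irreducible of dimension $d$. The least codimension of an $H$-orbit in $X_S$ is $\mo(T)$.
\end{proposition}

\begin{proof}
We use the following elementary fact. If $V'\subset V''$ are $t$-stable and $\dim V''/V'=1$, then the box added to the Jordan diagram lies in column $c$, where $c$ is the least integer such that $t^c$ kills a vector of $V''\setminus V'$.

Let $L\in X_S$. The modules $V^j/V^{j-1}$ are cyclic, so the $V^j$ belong to a unique $t$-stable complete flag $F(L)$. Consider two consecutive steps within one cyclic quotient. If a vector is new at the second step, its image under $t$ is new at the first. Hence the boxes are added from left to right, and the tableau of $F(L)$ is $T$.

\smallskip
We prove the first assertion by induction on the number of boxes. Let $j$ be the largest entry of $S$, and let its rightmost occurrence be in row $r$ and column $c$. Deleting this box gives a tableau $S'$. We have a map $X_S\to X_{S'}$, sending $L$ to $L'=L_0+tL+(L\cap E_{j-1})$.

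Fix $L'\in X_{S'}$ and put $P=L'\cap E_j$. The lattices $L\supset L'$ for which only $\mu_j$ increases, and by one, correspond to the lines of $t^{-1}P/P$ outside the hyperplane defined by $E_{j-1}$. The new box lies in a column $\leq c$ if and only if the line lies in the image of $t^{-1}P\cap t^{-c}L_0$. This image has dimension $j-r+1$, and it becomes smaller when $c$ is replaced by $c-1$. It is not contained in the hyperplane: as $S'$ has no entry $j$ in the columns $\geq c$, formula (\ref{columns}) gives $\mu_j(L'\cap t^{1-c}L_0)=\mu_j(L')$.

So $X_S$ is a nonempty open subset of a $\mathbb{P}^{j-r}$-bundle over $X_{S'}$. The sum of the numbers $j-r$ over all boxes is $d$.

\smallskip
For the second assertion, put $n_j=\mu_1+\ldots+\mu_j$. Let $\Omega\subset\B_u^T$ be the open set where all the quotients $V_{n_j}/V_{n_{j-1}}$ are cyclic. Every $F(L)$ with $L\in X_S$ is isomorphic to a flag of $\Omega$, so $\Omega$ is dense. Conversely, let $F\in\Omega$, and choose a generator of each $V_{n_j}$ modulo $V_{n_{j-1}}$. The resulting surjection $\OO^N\to V$ has kernel $g\OO^N$, where $g\in\mathfrak{h}$ has diagonal entries $t^{\mu_j}$. Then $L=g^{-1}\OO^N$ lies in $X_S$, and $F(L)\cong F$.

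Every $L\in X_S$ can be written $g^{-1}\OO^N$ with such a matrix $g$. An element of $\End(F(L))$ lifts to an upper triangular endomorphism of $L$, by lifting the images of the columns of $g^{-1}$. The lift preserves $L_0$, because it induces a map on $L/L_0$. Thus
\begin{equation}\label{endo}
\End(F(L))=\big(\mathfrak{h}\cap\End(L)\big)/\mathfrak{h}g.
\end{equation}
Counting row by row, $\dim\mathfrak{h}/\mathfrak{h}g=\sum_jj\mu_j$. Hence $\dim HL=\sum_jj\mu_j-\dim\End(F(L))$, that is,
\[d-\dim HL=\dim\End(F(L))-n-n(\lambda).\]
Comparing with (\ref{codim}) completes the proof.
\end{proof}

\begin{remark}
For fixed $\lambda$ and $\mu$, the sets $X_S$ partition the intersection of a $GL_N(\OO)$-orbit with a semi-infinite orbit. Their closures are therefore the Mirkovi\'c--Vilonen cycles of $GL_N$, up to multiplication by powers of $t$. By Proposition \ref{prop-lattices}, Theorem \ref{theorem-1} also tells which of these cycles contain a dense $H$-orbit.
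\end{remark}

\section{Varieties of galleries}\label{galleries}

Subsections \ref{periodic} and \ref{positions} and Lemma \ref{lemma-dimension} are a concrete form, for $GL_N$, of constructions from \cite{GL,PRS}. We include the proofs in order to fix the conventions.

\subsection{Periodic flags}\label{periodic}

A \emph{periodic flag} is an increasing chain of lattices $\Lambda=(\Lambda_i)_{i\in\mathbb{Z}}$ such that $\sum_j\mu_j(\Lambda_i)=i$ and $\Lambda_{i+N}=t^{-1}\Lambda_i$. From $\Lambda_{i-1}$ to $\Lambda_i$, exactly one coordinate of $\mu$ increases. Its index $a_i$ is the \emph{pivot} of this inclusion. It is the least $j$ such that $\Lambda_i\cap E_j\not\subset\Lambda_{i-1}$. Any $N$ consecutive pivots form a permutation. If $\Lambda_i$ is fixed, the periodic flags with $(a_{i+1},\ldots,a_{i+N})=x$ form a Schubert cell of dimension $\ell(x)$ in the flag variety of $t^{-1}\Lambda_i/\Lambda_i$.

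The \emph{height} of $\Lambda$ is
\begin{equation}\label{height}
h(\Lambda)=\ell(a_{i+1},\ldots,a_{i+N})-2\rho(\mu(\Lambda_i)).
\end{equation}
It does not depend on $i$, since replacing $i$ by $i+1$ adds $N+1-2a_{i+1}$ to both terms of the difference.

The periodic flags which agree with $\Lambda$ outside the indices $i+N\mathbb{Z}$ form the projective line $\mathbb{P}(\Lambda_{i+1}/\Lambda_{i-1})$. On this line the set $\{a_i,a_{i+1}\}=\{a<b\}$ is constant. The \emph{special} point, given by $\Lambda_{i-1}+(\Lambda_{i+1}\cap E_a)$, has $(a_i,a_{i+1})=(a,b)$. All the other points have $(a_i,a_{i+1})=(b,a)$. So a move from $\Lambda$ to another point $\Lambda'$ of the line is of one of three kinds.
\begin{itemize}
\item A \emph{rise}: $\Lambda$ is special. The height increases by $1$, and $\Lambda'$ ranges over $\C$.
\item A \emph{fall}: $\Lambda'$ is special. The height decreases by $1$, and $\Lambda'$ is unique.
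\item A \emph{fold}: neither is special. The pivots and the height are unchanged, and $\Lambda'$ ranges over $\C^*$.
\end{itemize}

\subsection{Positions}\label{positions}

The \emph{walls} of $\mathbb{R}^N$ are the hyperplanes $p_r-p_s=e$, with $r<s$ and $e\in\mathbb{Z}$. The components of their complement are the \emph{alcoves}. Let $A$ be the alcove $p_1>\ldots>p_N>p_1-1$.

Let $f=(f_1,\ldots,f_N)$ be an $\OO$-basis of $L_0$. For $\nu\in\mathbb{Z}^N$, put $L_\nu(f)=\bigoplus_rt^{-\nu_r}\OO f_r$. If $p$ lies in an alcove, the lattices $L_\nu(f)$ with $\nu_r=\lfloor p_r+\sigma\rfloor$, for $\sigma\in\mathbb{R}$, form a periodic flag $\Lambda(f,p)$. It depends only on $f$ and on the alcove. In the basis $f$, its stabilizer is the Iwahori subgroup
\[I_p=\{g\in GL_N(\KK):\det g\in\OO^\times,\ \val g_{sr}\geq p_r-p_s\mbox{ for all }r,s\}.\]

Each inclusion of $\Lambda(f,p)$ increases one coordinate $\nu_r$; we say that it \emph{belongs to} $r$. Let $x(r)$ be the pivot of the inclusions belonging to $r$. The permutation $x=x(f,p)$ is the \emph{position} of $f$ at $p$. If $p\in\nu+A$, the $N$ inclusions following $L_\nu(f)$ belong to $1,\ldots,N$ in this order, so their pivots are $x(1),\ldots,x(N)$.

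Let $\Phi=f^{-1}E_\bullet$ be the flag $E_\bullet$ written in the basis $f$. Let $E^x$ be the coordinate flag whose $j$-th member is spanned by the basis vectors of indices $r$ with $x(r)\leq j$. We write $\Delta_I$ for the Pl\"ucker coordinates.

\begin{lemma}\label{lemma-position}
Let $x=x(f,p)$. Then $\Phi\in I_pE^x$. Moreover, $\{r:x(r)\leq j\}$ is the only $j$-element set $I$ which minimizes $\val\Delta_I(\Phi_j)+\sum_{r\in I}p_r$.
\end{lemma}

\begin{proof}
The inclusion occurring at $\sigma=-p_r$ has pivot $x(r)$. So $E_{x(r)}$ contains a vector $\sum_sg_{sr}f_s$ with $g_{rr}=1$ and $\val g_{sr}>p_r-p_s$ for $s\neq r$. Then $g\in I_p$ and $\Phi=gE^x$. The Pl\"ucker coordinates of $\Phi_j$ are the minors of $g$ with column set $I_0=\{r:x(r)\leq j\}$. The principal one is a unit. For $I\neq I_0$, every term of the minor with row set $I$ has valuation greater than $\sum_{r\in I_0}p_r-\sum_{r\in I}p_r$.
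\end{proof}

A \emph{walk} is a sequence of alcoves in which each step crosses a single wall, in the direction where $p_r-p_s$ increases ($r<s$). If $p'-p$ has weakly decreasing coordinates, a small generic translate of the segment $[p,p']$ gives a walk from the alcove of $p$ to that of $p'$. Along a walk, a basis $f$ defines a sequence of periodic flags, called its \emph{gallery}.

Consider a step across the wall $p_r-p_s=e$. Two consecutive inclusions belong to $s,r$ before the step and to $r,s$ after it. In a rise or a fall their pivots are exchanged too, so the position $x$ does not change. A fold requires $x(s)>x(r)$ and leaves the pivots in place, so it replaces $x$ by $x(r\,s)>x$. In particular,
\begin{equation}\label{monotone}
\mbox{the position of a basis increases weakly along every walk.}
\end{equation}

\begin{lemma}\label{lemma-hull}
Consider the gallery of a basis along a walk starting at $A$. An element of $GL_N(\OO)$ which fixes its last term fixes all its terms.
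\end{lemma}

\begin{proof}
Write the element as a matrix $g$ in that basis. Let $p$ lie in an alcove of the walk, and $p'$ in the last one. If $r<s$, then $\val g_{sr}\geq p'_r-p'_s$, hence $\val g_{sr}\geq\lceil p'_r-p'_s\rceil\geq p_r-p_s$. If $r>s$, then $\val g_{sr}\geq0>p_r-p_s$.
\end{proof}

\subsection{Galleries with prescribed folds}\label{prescribed}

Fix a walk with $q$ steps, starting at $A$. Let the $k$-th step cross a wall with indices $r_k<s_k$. For $x\in\mathbf{S}_N$ and $J\subset\{1,\ldots,q\}$, let $Y(x,J)$ be the set of galleries along this walk which have initial position $x$ and whose folds are exactly the steps in $J$. The group $H$ acts on it. The successive positions are obtained by multiplying $x$ on the right by the transpositions $(r_k\,s_k)$, $k\in J$, in order. We call $(x,J)$ \emph{admissible} if each of these multiplications increases the length. This is necessary for $Y(x,J)$ to be nonempty.

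\begin{lemma}\label{lemma-dimension}
If $(x,J)$ is admissible, then $Y(x,J)$ is a nonempty irreducible variety. The height $h$ of the last term is constant on it, and
\[\dim Y(x,J)=\textstyle\frac12\big(q+h+\ell(x)+|J|\big).\]
\end{lemma}

\begin{proof}
The first term ranges over a Schubert cell of dimension $\ell(x)$, and its height is $\ell(x)$. Suppose that the gallery of $f$ has been followed up to a wall $p_r-p_s=e$. Here $e\geq1$. Replacing $f_r$ by $f_r+\zeta t^ef_s$, with $\zeta\in\C$, does not change the earlier terms. It makes the next term run through all the points of the relevant projective line other than the current one. So every move is available.

By admissibility, the current term is not special before a step of $J$, and a fold is possible. At each other step, the current position decides between a rise and a fall. Let $q_+$ and $q_-$ be the numbers of rises and falls. Then $Y(x,J)$ is a tower of bundles over the Schubert cell, with fibers $\C$, $\C^*$ or a point, and
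\begin{equation}\label{tower}
\dim Y(x,J)=\ell(x)+q_++|J|.
\end{equation}
It remains to use $q_++q_-+|J|=q$ and $q_+-q_-=h-\ell(x)$.
\end{proof}

\begin{lemma}\label{lemma-orbits}
Let $\Gamma$ be the graph on $\{1,\ldots,N\}$ with edges $\{r_k,s_k\}$, $k\in J$. Let $\gamma$ be its number of connected components.

{\rm (a)} Every $H$-orbit in $Y(x,J)$ has codimension at least the cycle rank $|J|-N+\gamma$.

{\rm (b)} The vectors $(g_{11}(0),\ldots,g_{NN}(0))$, for $g\in H$ fixing a given gallery of $Y(x,J)$, lie in a subspace of dimension $\gamma$.
\end{lemma}

\begin{proof}
Each fold involves two pivots $a<b$. Let $\Gamma'$ be the graph with these edges $\{a,b\}$. If $x'$ is the position before the fold, then $(a\,b)=x'(r_k\,s_k)x'^{-1}$. By induction on the number of folds, the groups generated by the transpositions of $\Gamma$ and of $\Gamma'$ are conjugate under $x$. So $\Gamma'$ also has $\gamma$ components.

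Fix a gallery $(\Lambda^0,\ldots,\Lambda^q)$, and let $H_k\subset H$ be the stabilizer of $\Lambda^0,\ldots,\Lambda^k$. We have $\dim H/H_0=\ell(x)$. We always have $\dim H_{k-1}/H_k\leq1$, and $H_k=H_{k-1}$ at a fall.

At a fold, an element $g\in H_{k-1}$ acts on the plane $\Lambda^{k-1}_{i+1}/\Lambda^{k-1}_{i-1}$. It fixes two distinct lines, namely the special line and the line of $\Lambda^{k-1}$. Its eigenvalues on them are $g_{aa}(0)$ and $g_{bb}(0)$. Since $\Lambda^k$ is a third line,
\[H_k=\{g\in H_{k-1}:g_{aa}(0)=g_{bb}(0)\}.\]
This proves (b). It also shows that $H_k=H_{k-1}$ when $a$ and $b$ are already connected by the edges of earlier folds. Hence the orbit has dimension at most $\ell(x)+q_++N-\gamma$, and (a) follows from (\ref{tower}).
\end{proof}

\section{Components with a toric defining chain}\label{sufficiency}

Call a defining chain $x_1\leq\ldots\leq x_m$ \emph{tight} if, for each $c<m$, the permutation $x_c$ is the greatest lift of $C_c$ below $x_{c+1}$. This section is devoted to the following statement.

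\begin{proposition}\label{prop-tight}
Let $x_1\leq\ldots\leq x_m$ be a tight defining chain of $S$.

{\rm (a)} A general lattice of $X_S$ has the form $L_\lambda(f)$, for a basis $f$ which has position $x_1$ at $A$ and position $x_m$ at $\lambda+A$.

{\rm (b)} If $[x_1,x_m]$ is toric, then $X_S$ has a dense $H$-orbit. The stabilizer of a point of this orbit contains a torus of dimension $N-\ell(x_m)+\ell(x_1)$.
\end{proposition}

For $0\leq c\leq m$, define $\nu^c\in\mathbb{Z}^N$ by $\nu^c_r=\min(\lambda_r,c)$. Then $\nu^c-\nu^{c-1}$ is the indicator vector of $\{1,\ldots,k_c\}$. For $L=L_\lambda(f)$ we have $M_c=L_{\nu^c}(f)$, so (\ref{columns}) gives:
\begin{equation}\label{reading}
\mbox{if $\Lambda(f,p)$ contains $M_{c-1}$ and $M_c$, then column $c$ of $S(L)$ is $x(f,p)[k_c]$.}
\end{equation}

\subsection{Choice of the folds}

Choose a walk passing through the alcoves $\nu^c+A$, for $c=0,\ldots,m$. It goes from $A$ to $\lambda+A$ in $2\rho(\lambda)$ steps. Put $x_{m+1}=x_m$.

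\begin{lemma}\label{lemma-folds}
There is an admissible pair $(x_1,J)$ such that each fold is a covering relation, and the position at $\nu^{c-1}+A$ is $x_c$ for $c=1,\ldots,m+1$.
\end{lemma}

\begin{proof}
Sort the word $N\ldots21$ into $12\ldots N$ by $\binom N2$ exchanges of adjacent letters. The order in which the pairs of letters are exchanged is called a reflection order. We use Dyer's theorem \cite[Proposition 4.3]{Dy}: given a reflection order, every Bruhat interval has a maximal chain whose transpositions increase in this order.

Let $k=k_c$. From $\nu^{c-1}+A$ to $\nu^c+A$, the walk crosses exactly the walls $p_r-p_s=\nu^c_r-\nu^c_s$ with $r\leq k<s$. List the indices by decreasing value of the coordinates of $p-\nu^c$. This list goes from $k+1,\ldots,N,1,\ldots,k$ to $1,\ldots,N$, and each step exchanges two adjacent letters. We can reach the first list from $N\ldots21$ by sorting within the two groups. Hence there is a reflection order which begins with the transpositions of $\mathbf{S}_k\times\mathbf{S}_{N-k}$ and continues with the walls, in the order of the walk.

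Take the increasing maximal chain of $[x_c,x_{c+1}]$. If it used a transposition of $\mathbf{S}_k\times\mathbf{S}_{N-k}$, it would begin with one. This would give a lift of $C_c$ below $x_{c+1}$ and greater than $x_c$, contrary to tightness. So the chain selects a set of steps of this part of the walk. Let $J$ be the union of these sets.
\end{proof}

\subsection{Proof of Proposition \ref{prop-tight}\,(a)}

Let $Y=Y(x_1,J)$ and $l=|J|=\ell(x_m)-\ell(x_1)$. The last term of the gallery of $f$ contains $L_\lambda(f)$, and this lattice lies in $X_S$ by (\ref{reading}). We obtain an $H$-equivariant morphism $\pi:Y\to X_S$. The last term has height $\ell(x_m)-2\rho(\mu)$, so Lemma \ref{lemma-dimension} gives
\[\dim Y=d+\ell(x_m).\]
Any two bases of $L_0$ differ by an element of $GL_N(\OO)$. So by Lemma \ref{lemma-hull}, a gallery is determined by its last term. Over a given lattice, this term lies in a Schubert cell of dimension $\ell(x_m)$. Therefore $\dim\pi(Y)\geq d$. By Proposition \ref{prop-lattices}, the constructible set $\pi(Y)$ contains a dense open subset of $X_S$. \qed

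\subsection{Proof of Proposition \ref{prop-tight}\,(b)}

We show that $H$ is transitive on $Y$. Then $\pi(Y)$ is a dense orbit.

Take $p\in A$ and $p'\in\lambda+A$, and put $Q=I_p\cap I_{p'}$. By Lemma \ref{lemma-hull}, replacing a basis $f$ by $fg$ with $g\in Q$ does not change its gallery. It replaces $\Phi=f^{-1}E_\bullet$ by $g^{-1}\Phi$. Two bases with the same $\Phi$ are conjugate under $H$. So it is enough to show that the flags $\Phi$ arising from galleries in $Y$ form one $Q$-orbit.

\smallskip
\noindent(1) \emph{Reduction to a Richardson variety.}
Let $D$ be the diagonal torus, and let $U^+$ and $U^-$ be the upper and lower unitriangular groups. Put $I_p^\pm=I_p\cap U^\pm(\KK)$. We have the Iwahori factorizations
\[I_p=I_p^+I_p^-D(\OO),\qquad I_{p'}=I_{p'}^-I_{p'}^+D(\OO).\]
Since $\lambda$ is weakly decreasing, $Q$ contains $I_p^+$, $I_{p'}^-$ and $D(\OO)$.

By Lemma \ref{lemma-position}, $\Phi$ lies in the $Q$-stable set $I_pE^{x_1}\cap I_{p'}E^{x_m}$. Acting by $I_{p'}^-$, we bring $\Phi$ into $U^+(\KK)E^{x_m}$. Acting next by $I_p^+$, we bring it into $U^-(\KK)E^{x_1}$ without leaving $U^+(\KK)E^{x_m}$. So we may assume that $\Phi$ is a $\KK$-point of
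\[R=U^-E^{x_1}\cap U^+E^{x_m}.\]
This is the open Richardson variety of the interval $[x_1^{-1},x_m^{-1}]$. It is $D$-stable, and it is irreducible of dimension $l$ over every algebraically closed field \cite{De}.

\smallskip
\noindent(2) \emph{The folds prescribe $l$ valuations.}
Let $k\in J$, with wall $p_r-p_s=e$, and let $x$ be the position before this step. Put $j=x(r)$. The set $I=\{i:x(i)\leq j\}$ contains $r$ and not $s$. After the fold it is replaced by $I'=(I\setminus\{r\})\cup\{s\}$.

By Lemma \ref{lemma-position}, the coordinates $\Delta_I(\Phi_j)$ and $\Delta_{I'}(\Phi_j)$ are nonzero, and they give the minimum on the two sides of the wall. By continuity, both give it on the common face of the two alcoves. Hence the ratio
\[\varphi_k(\Phi)=\Delta_{I'}(\Phi_j)/\Delta_I(\Phi_j)\]
has valuation $e$, whatever the gallery in $Y$. An element $\tau\in D$ multiplies $\varphi_k$ by the character $\chi_k(\tau)=\tau_s/\tau_r$.

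\smallskip
\noindent(3) \emph{Use of the forest.}
The edges $\{r_k,s_k\}$, $k\in J$, come from a maximal chain of the toric interval $[x_1,x_m]$, so they form a forest. Thus $(\chi_k)_{k\in J}:D\to\mathbb{G}_m^l$ is a split surjection. Its kernel $D'$ is a torus of dimension $N-l$.

Let $\Phi,\Phi'\in R(\KK)$ come from two galleries of $Y$. By (2), the quotients $\varphi_k(\Phi')/\varphi_k(\Phi)$ are units of $\OO$. After acting on $\Phi$ by $D(\OO)$, we may assume that they all equal $1$.

Now work over an algebraic closure of $\KK$. The stabilizer of $\Phi$ in $D$ is contained in $D'$, since it preserves the nonzero numbers $\varphi_k(\Phi)$. As $\dim R=l$, the orbit $D\Phi$ must be open in $R$, and the stabilizer must equal $D'$. The same holds for $\Phi'$. Since $R$ is irreducible, $\Phi'=\tau\Phi$ for some $\tau\in D$. Comparing the $\varphi_k$ gives $\tau\in D'$, and therefore $\Phi'=\Phi$. This proves transitivity.

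Finally, let $f$ be a basis with $\Phi\in R(\KK)$ as in (1). The torus $fD'(\C)f^{-1}$ fixes $L_0$, $E_\bullet$ and $L_\lambda(f)$. This proves the assertion on the stabilizer. \qed

\section{A lower bound for the codimension of the orbits}\label{necessity}

The galleries of section \ref{sufficiency} are not determined by their lattices, so Lemma \ref{lemma-orbits} does not bound the orbits in $X_S$ directly. We remove this difficulty by stopping the walk earlier. Write $v=v(S)$ and $w=w(S)$.

\subsection{A gallery fixed by the stabilizer of the lattice}

Fix $\eta\in A$ and a small $\varepsilon>0$. Consider the points
\[p^0=\varepsilon^2\eta,\qquad p^c=(1-\varepsilon)\frac{\nu^{c-1}+\nu^c}{2}+\varepsilon^2\eta\quad(1\leq c\leq m),\qquad p^*=(1-\varepsilon)\lambda+\varepsilon^2\eta.\]
They lie in alcoves, and their successive differences have weakly decreasing coordinates. We fix a walk from $A$ through these alcoves, ending at that of $p^*$.

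Let $\delta$ be the number of pairs $r<s$ with $\lambda_r>\lambda_s$. For such a pair, the walk crosses $\lambda_r-\lambda_s-1$ walls. For the other pairs it crosses none. So its number of steps is
\begin{equation}\label{steps}
q=2\rho(\lambda)-\delta.
\end{equation}

The chain $z_1\leq\ldots\leq z_m$ of subsection \ref{interval} is tight. By Proposition \ref{prop-tight}\,(a), a general $L\in X_S$ equals $L_\lambda(f)$, where $f$ has position $v$ at $A$ and $w$ at $\lambda+A$.

\begin{lemma}\label{lemma-canonical}
For such $L$ and $f$, the gallery of $f$ along the new walk has the following properties.

{\rm (a)} Its final position is $w$.

{\rm (b)} Its last term has height $\delta-\ell(w)-2\rho(\mu)$.

{\rm (c)} It has the same stabilizer in $H$ as $L$.
\end{lemma}

\begin{proof}
(a) The periodic flag $\Lambda(f,p^c)$ contains $M_{c-1}$ and $M_c$, as we see by taking $\sigma=\frac14$ and $\sigma=\frac34$. By (\ref{monotone}) and (\ref{reading}), the positions at $p^1,\ldots,p^m$ form a defining chain. So $x(f,p^*)\geq w$, by Lemma \ref{lemma-chain}\,(b). On the other hand $p^*+\varepsilon\lambda\in\lambda+A$, so (\ref{monotone}) gives $x(f,p^*)\leq w$.

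(b) The last term $\Lambda(f,p^*)$ contains $L$, for $\sigma=\frac12$. The next $N$ inclusions belong to the indices $r$ listed by increasing $\lambda_r$, and by increasing $r$ within a block. Their pivots are the numbers $w(r)$. By Lemma \ref{lemma-chain}\,(c), neither this word nor $w$ has an inversion within a block. A pair of indices from different blocks is inverted in exactly one of the two. So the word of pivots has length $\delta-\ell(w)$, and we apply (\ref{height}).

(c) In $t^{-1}L/L$, let $W_c$ be the image of $t^{-1}L\cap t^{-c}L_0$, and let $\overline E_j$ be the image of $t^{-1}L\cap E_j$. The space $W_c$ is spanned by the basis vectors with $\lambda_r<c$. By the description in (b), the last term defines a complete flag which refines $W_\bullet$, and whose pivots increase between $W_c$ and $W_{c+1}$.

Let $W$ be the member of this flag reached from $W_c$ after those of these inclusions which have pivot at most $j$. By (\ref{length}),
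\[W\cap\overline E_j=W_{c+1}\cap\overline E_j\quad\mbox{and}\quad\dim W/W_c=\dim\,(W\cap\overline E_j)/(W_c\cap\overline E_j).\]
Hence $W=W_c+(W_{c+1}\cap\overline E_j)$. The last term is thus determined by $L$, $L_0$ and $E_\bullet$. So the stabilizer of $L$ in $H$ fixes it, and fixes the whole gallery by Lemma \ref{lemma-hull}. The reverse inclusion is clear.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-2}\,(a)}\label{proof-bound}

The gallery of Lemma \ref{lemma-canonical} lies in some $Y(v,J)$. By part (a) of that lemma, its folds form an increasing chain from $v$ to $w$, so $|J|\leq\ell(w)-\ell(v)$. Lemma \ref{lemma-dimension}, formula (\ref{steps}) and part (b) give
\[\dim Y(v,J)=d-\textstyle\frac12\big(\ell(w)-\ell(v)-|J|\big).\]
There are finitely many sets $J$, and $L$ is a member of the last term of the gallery. So the lattices for which $|J|<\ell(w)-\ell(v)$ lie in a subvariety of dimension less than $d$.

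For general $L$, the folds therefore form a maximal chain of $[v,w]$, and $\dim Y(v,J)=d$. Lemmas \ref{lemma-orbits}\,(a) and \ref{lemma-canonical}\,(c) yield
\[\dim HL\leq d-\kappa(v,w).\]
General points of the irreducible variety $X_S$ have orbits of maximal dimension. So $\mo(T)\geq\kappa(v,w)$, by Proposition \ref{prop-lattices}. \qed

\subsection{Proof of Theorem \ref{theorem-1}}

The implication (a)$\Rightarrow$(b) follows from Theorem \ref{theorem-2}\,(a). The chain $z_1\leq\ldots\leq z_m$ shows that (b)$\Rightarrow$(c).

Assume that a defining chain $x_1\leq\ldots\leq x_m$ lies in a toric interval. For $c=m-1,\ldots,1$, replace $x_c$ by the greatest lift of $C_c$ below $x_{c+1}$. Each term can only increase, and $x_m$ is unchanged. We obtain a tight chain whose interval is toric. Propositions \ref{prop-tight}\,(b) and \ref{prop-lattices} then give (a). \qed

\subsection{Proof of Theorem \ref{theorem-2}\,(b)}

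Let $L\in X_S$ be general. By the proof of Proposition \ref{prop-lattices}, $F(L)$ represents the dense orbit of $\K^T$. Put $\gamma=N-\ell(w)+\ell(v)$, the number of trees in the forest. Let $\mathcal{D}\subset\C^N$ be the image of the algebra $\mathfrak{h}\cap\End(L)$ under the map $g\mapsto(g_{11}(0),\ldots,g_{NN}(0))$.

Since all $\mu_j$ are positive, the numbers $g_{jj}(0)$ are the eigenvalues of $g$ on $L/L_0$. So by (\ref{endo}), $\mathcal{D}$ is the quotient of $\End(F(L))$ by its radical. It is commutative, hence $\dim\mathcal{D}$ is the number of indecomposable summands of $F(L)$.

The stabilizer of $L$ in $H$ maps onto the group of units of $\mathcal{D}$, with prounipotent kernel. Proposition \ref{prop-tight}\,(b) therefore gives $\dim\mathcal{D}\geq\gamma$. Lemma \ref{lemma-orbits}\,(b), applied to the gallery of subsection \ref{proof-bound}, gives $\dim\mathcal{D}\leq\gamma$. \qed

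\section*{Index of the notation}

\begin{tabbing}
\ \ \= \S\ref{components}\qquad \= $\lambda$, $n(\lambda)$, $\B_u^T$, $\K^T$, $\mo(T)$, $\End(F)$,\\[1mm]
\> \S\ref{toric} \> $\kappa(x,y)$,\\[1mm]
\> \S\ref{interval} \> $S$, $N$, $\mu$, $C_c$, $k_c$, $x[k]$, $v(S)$, $w(S)$,\\[1mm]
\> \S2.5 \> $\OO$, $\KK$, $\rho$, $d$,\\[1mm]
\> \S\ref{lattices} \> $L_0$, $E_j$, $H$, $\mathfrak{h}$, $\mu(L)$, $M_c$, $S(L)$, $X_S$, $F(L)$,\\[1mm]
\> \S\ref{galleries} \> $h(\Lambda)$, $A$, $L_\nu(f)$, $\Lambda(f,p)$, $I_p$, $x(f,p)$, $\Phi$, $E^x$, $Y(x,J)$,\\[1mm]
\> \S\ref{sufficiency} \> $\nu^c$.
\end{tabbing}

\end{document}
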